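\documentclass[12pt,twoside,leqno]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\CJ}{\mathcal{J}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\non}{\mathrm{non}\text{-}}
\newcommand{\lra}{\longrightarrow}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
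\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{On cup products of Brauer classes and torsion in higher Chow groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents
\newpage

\section{Introduction}
For a smooth connected variety $X$ over an algebraically closed field $k$ and a prime $\ell$ invertible in $k$, the group of \emph{generically trivial classes} of degree $i$ is
$$
\CG^i(X):=\Ker\Big(H^i(X,\ZZ_\ell)\lra \varprojlim_\nu H^i(k(X),\ZZ/\ell^\nu)\Big).
$$
Its elements are the classes whose reduction modulo each $\ell^\nu$ is supported on a divisor. The divisor is allowed to depend on $\nu$.

\subsection{Generic triviality and torsion cycles}
We are concerned with the following problem.

\begin{ques}\label{ques}
Let $X$ be a smooth projective connected variety over $\overline{\FF}_p$, let $\ell\neq p$ be a prime and let $i\geq 3$. Is $\CG^i(X)$ equal to $H^i(X,\ZZ_\ell)$?
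\end{ques}

An equivalent form (see Proposition \ref{prelim}) asks whether the $\ell$-primary torsion of the higher Chow group $\CH^{i-1}(X,i-3)$ has the largest possible corank, namely the Betti number $b_i(X)$. For $i=3$ this is a question on the image of Bloch's map \cite{Bl1}, and it is part of the problem of computing unramified cohomology over finite fields and their closures studied by Colliot-Th\'el\`ene and Kahn \cite{CTK}.

The condition $i\geq 3$ is needed, since $\Br(X)$ injects into $\Br(k(X))$. The ground field matters as well. In characteristic $0$, generically non-trivial classes of degree $\geq 3$ were found by Bloch--Esnault \cite{BE}, by Gabber \cite{Gab2} on products of elliptic curves, and by Farb--Kisin--Wolfson \cite{FKW} in great generality.

\subsection{Main theorems}
Let $X$ have dimension $d\geq 2$ and let $h$ be an ample class. We say that $B^2(X)$ holds if the inverse of $h^{d-2}:H^2(X,\QQ_\ell)\to H^{2d-2}(X,\QQ_\ell)$ is induced by an algebraic correspondence. This is the Lefschetz standard conjecture in degree $2$. It is a theorem for abelian varieties and for all products of curves and surfaces \cite{Kle}.

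\begin{thm}\label{thm1}
Let $X$ be a smooth projective connected variety over $k=\overline{\FF}_p$ satisfying $B^2(X)$, and let $\ell\neq p$ be a prime. Then $\alpha\cup\beta\in \CG^4(X)$ for all $\alpha,\beta\in H^2(X,\ZZ_\ell)$. In particular, any two $\ell^\nu$-torsion classes in the maximal divisible subgroup of $\Br(X)$ have cup product zero in $H^4(k(X),\ZZ/\ell^\nu)$.
\end{thm}

The essential case is a product of two arbitrary surfaces, with one class coming from each factor. Our method owes most to Schoen \cite{Sch2,Sch3}, who constructs cycles over $\overline{\FF}_p$ by applying the Chebotarev theorem to a family with large monodromy. For general varieties his construction yields Tate classes, and the Tate conjecture has to be assumed. We first transport the two Brauer classes to torsion classes in the first homology of auxiliary varieties. The cycle that is then needed is a divisor on the square of a curve, and it can be written down in terms of the Frobenius endomorphism.

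\begin{thm}\label{thm2}
Let $X$ be a smooth projective connected variety over $\overline{\FF}_p$ which admits a dominant rational map from a product of smooth projective curves and surfaces. Then Question \ref{ques} has a positive answer for $X$, for every $i\geq 4$ and every $\ell\neq p$. Moreover, for $i\geq 4$,
$$
\CH^{i-1}(X,i-3)(\non p)\cong \bigoplus_{\ell\neq p}(\QQ_\ell/\ZZ_\ell)^{b_i(X)}\ \oplus\ (\text{a finite group}).
$$
\end{thm}

No conjecture is assumed, and there is no restriction on the surfaces, on their number, or on $p$. The theorem applies for instance to abelian varieties, to Fermat hypersurfaces and to the Hilbert schemes of points on any surface. The earlier unconditional results known to us concern degree $3$ and special threefolds. Schoen \cite{Sch1,Sch3} studied the $\ell$-adic Abel--Jacobi map of self-fiber products of elliptic surfaces. Scavia--Suzuki \cite[Thm. 1.1]{SS} proved that the third unramified cohomology of the cube of the Fermat cubic curve vanishes (for $p\neq 3$, and $\ell>3$ if $p\equiv 1 \bmod 3$).

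We do not answer Question \ref{ques} for an arbitrary variety, and we prove nothing about it in degree $3$.

\subsection{Notation and Terminology}
\subsubsection*{Fields}
From now on $k=\overline{\FF}_p$, $\ell\neq p$ is a prime, and $n$ denotes a power of $\ell$. Varieties are quasi-projective over $k$. We fix a generator of $\ZZ_\ell(1)$ and drop Tate twists from \'etale cohomology.

\subsubsection*{Cohomology and homology}
$H^i$ stands for \'etale cohomology and $H^i_M$ for motivic cohomology, so that $H^i_M(Y,\ZZ(j))=\CH^j(Y,2j-i)$ for smooth $Y$. If $Y$ is smooth of dimension $d$, its \'etale homology is $H_i(Y,\ZZ_\ell)=H^{2d-i}_c(Y,\ZZ_\ell)$. For a smooth projective surface we identify $H_2$ with $H^2$.

\subsubsection*{Motives}
$M(Y)$ is the motive of a smooth variety $Y$ in Voevodsky's category $DM(k,\ZZ[1/p])$. A morphism $M\to M'/n$ is the same as a morphism $M/n\to M'/n$ of motives with $\ZZ/n$-coefficients, so such morphisms can be composed and tensored. They act on homology through the \'etale realization \cite{Ayo}. For $Y$ smooth and $X$ smooth projective of dimension $d$, duality \cite{Voe1,Kel} gives
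\begin{equation}\label{dual}
\Hom(M(Y)(r)[i],M(X)/n)=H^{2d-i}_M(Y\times X,\ZZ/n(d-r)).
\end{equation}

\subsubsection*{Abelian groups}
For an abelian group $A$, we write $A(\ell)$ for its $\ell$-primary torsion and $A(\non p)$ for its torsion of order prime to $p$.

\section{Preliminary reductions}
\subsection{The Beilinson--Lichtenbaum sequence}
The following facts are well known.

\begin{prop}\label{prelim}
Let $X$ be a smooth projective connected variety.
\begin{itemize}
\item[(a)] $\CG^*(X)$ is an ideal of $H^*(X,\ZZ_\ell)$, and $H^i(X,\ZZ_\ell)/\CG^i(X)$ is torsion free.
\item[(b)] For $i\geq 1$, a class lies in $\CG^i(X)$ if and only if, for every $n$, its reduction modulo $n$ comes from $H^i_M(X,\ZZ/n(i-1))$. Hence $\CG^i$ is stable under algebraic correspondences which preserve the cohomological degree.
\item[(c)] For $i\geq 3$ there is an exact sequence
$$
0\lra \CH^{i-1}(X,i-3)(\ell)\lra H^i(X,\QQ_\ell/\ZZ_\ell)\lra H^i(k(X),\QQ_\ell/\ZZ_\ell).
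$$
\end{itemize}
\end{prop}
\begin{proof}
Put $K=k(X)$. By the norm residue isomorphism theorem \cite{Voe2}, the reduction $H^{i-1}(K,\ZZ/\ell n)\to H^{i-1}(K,\ZZ/\ell)$ is onto. So the map $H^i(K,\ZZ/n)\to H^i(K,\ZZ/\ell n)$ induced by multiplication by $\ell$ is injective, and $\varprojlim_n H^i(K,\ZZ/n)$ is torsion free. Since restriction to $K$ is a ring homomorphism, (a) follows.

By \cite{Voe2,GL}, the motivic complex $\ZZ/n(i-1)$ is the truncation $\tau_{\leq i-1}$ of the direct image of $\mu_n^{\otimes (i-1)}$ on the Zariski site. The global sections of the $i$-th cohomology sheaf of this direct image inject into $H^i(K,\ZZ/n)$ by \cite{BO}. This gives an exact sequence
\begin{equation}\label{BL}
0\lra H^i_M(X,\ZZ/n(i-1))\lra H^i(X,\ZZ/n)\lra H^i(K,\ZZ/n),
\end{equation}
which proves (b).

For (c), pass to the direct limit in (\ref{BL}) and use the exact sequence
$$
0\to H^i_M(X,\ZZ(i-1))\otimes\QQ_\ell/\ZZ_\ell\to H^i_M(X,\QQ_\ell/\ZZ_\ell(i-1))\to \CH^{i-1}(X,i-3)(\ell)\to 0.
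$$
An element of $H^i_M(X,\ZZ(i-1))$ is defined over a finite field, while $H^i(X,\QQ_\ell(i-1))$ has weight $2-i\neq 0$ \cite{Del}. So its $\ell$-adic class is torsion. Hence the first term maps to zero in $H^i(X,\QQ_\ell/\ZZ_\ell)$, and it vanishes by the injectivity in (\ref{BL}).
\end{proof}

\subsection{Reduce to a product of two surfaces}
Let $X,\alpha,\beta$ be as in Theorem \ref{thm1}, and let $\iota:S\to X$ be a smooth surface cut out by divisors in multiples of $h$. Then $\iota_*\iota^*$ is a non-zero multiple of $h^{d-2}$. By $B^2(X)$, there is a correspondence $\Gamma$ from $S$ to $X$ such that $\Gamma_*\iota^*$ is the identity of $H^2(X,\QQ_\ell)$. With $\delta$ the diagonal embedding of $X$, we get
$$
\alpha\cup\beta=\delta^*(\Gamma\times\Gamma)_*(\iota^*\alpha\times\iota^*\beta)\quad\text{in } H^4(X,\QQ_\ell).
$$
By Proposition \ref{prelim} (a) and (b), the first assertion of Theorem \ref{thm1} therefore follows from the inclusion
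\begin{equation}\label{key}
H^2(S_1,\ZZ_\ell)\times H^2(S_2,\ZZ_\ell)\subseteq \CG^4(S_1\times S_2)
\end{equation}
for smooth projective connected surfaces $S_1$ and $S_2$, where $\times$ on the left is the exterior product. The second assertion follows from the first. Indeed, $H^2(X,\ZZ_\ell)$ surjects onto the Tate module of $\Br(X)$ by the Kummer sequence, and the Tate module surjects onto the $\ell^\nu$-torsion of the maximal divisible subgroup.

\section{Proof of Theorem \ref{thm1}}
Fix a smooth projective connected surface $S$, and let $T(S)\subseteq H_2(S,\QQ_\ell)$ be the orthogonal complement of $\NS(S)$. The goal of the next three subsections is the following statement.

\begin{prop}\label{transfer}
There is an endomorphism $u$ of $H_2(S,\ZZ_\ell)$ whose image spans $T(S)$ and which has the following property. For every $x\in H_2(S,\ZZ_\ell)$ and every $n$, there exist a smooth projective connected variety $Y$, a torsion class $w\in H_1(Y,\ZZ_\ell)$ and a morphism
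$$
\theta:M(Y)[1]\lra M(S)/n
$$
such that $\theta_*(w)$ is the reduction of $u(x)$ in $H_2(S,\ZZ/n)$.
\end{prop}

It is important that $u$ does not depend on $n$.

\subsection{The variety of roots}
We remove $H_0$ and $H_1$ by a polynomial in Frobenius, in the manner of Katz--Messing \cite{KM}. Put $m=b_1(S)+1$. Choose a very ample line bundle $L$ on $S$ which generates $1$-jets at any $m+2$ distinct points. By a dimension count, any $m+1$ distinct points of $S$ lie on a smooth member of $|L|$. Fix a smooth $D_0\in|L|$. Then choose a finite field $\FF_q$ over which $S$ and $D_0$ are defined, and let $F:S\to S$ be the Frobenius endomorphism. Set
$$
P(t)=(t-1)\det\big(t-F_*\mid H_1(S,\QQ_\ell)\big)=\sum_{j=0}^m a_jt^j\in\ZZ[t],\qquad \pi=P(F)\in\End(M(S)).
$$
The roots of $P$ have absolute value $1$ or $q^{1/2}$, and the eigenvalues of $F_*$ on $H_2(S,\QQ_\ell)$ have absolute value $q$ \cite{Del}. So $\pi_*$ is bijective on $H_2(S,\QQ_\ell)$.

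Let $J_0$ be the Jacobian of $D_0$, so that $T_\ell J_0=H_1(D_0,\ZZ_\ell)$. By Poincar\'e's reducibility theorem, the surjection $H_1(D_0,\QQ_\ell)\to H_1(S,\QQ_\ell)$ has an $F$-equivariant section, and $P(F)$ kills its image. Therefore the group
$$
A=T_\ell J_0\,\big/\,\big(\Ker\, P(F)+\Ker(T_\ell J_0\to H_1(S,\ZZ_\ell))\big)
$$
is finite. Let $\mu$ be its order.

\begin{lem}\label{roots}
For every $n$ there exist a connected finite \'etale cover $S'\to S$ of degree dividing $\mu$, an open subset $U'\subseteq S'$ with finite complement, and a smooth surjective morphism $e:\CP\to U'$ with geometrically connected generic fiber, such that the composite
$$
M(\CP)\lra M(U')\lra M(S)\stackrel{\pi}{\lra}M(S)\lra M(S)/n
$$
is zero.
\end{lem}
\begin{proof}
Let $U\subseteq S$ be the open set of points $s$ for which $s,F(s),\dots,F^m(s)$ are distinct. Its complement consists of points fixed by one of $F,\dots,F^m$, so it is finite. Let $\CB\subseteq U\times|L|$ be the variety of pairs $(s,D)$ such that $D$ is smooth and contains these $m+1$ points. It is open in a projective bundle over $U$ and meets every fiber. So $\CB\to U$ is smooth and surjective with geometrically integral fibers.

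The universal curve $\CD\subseteq \CB\times S$ has sections $\sigma_j(s,D)=F^j(s)$. Since $P(1)=0$, the divisor $E=\sum a_j\sigma_j$ defines a section of the relative Jacobian of $\CD/\CB$. The preimage of this section under multiplication by $n$ is finite \'etale over $\CB$. Let $\CQ$ be one of its connected components.

Let $S'$ be the normalization of $S$ in the algebraic closure of $k(S)$ in $k(\CQ)$, and let $U'\subseteq S'$ be the preimage of $U$. The variety $\CB'=\CB\times_UU'$ is normal, integral and finite over $\CB$, and its function field lies in $k(\CQ)$. Hence it is an intermediate cover of $\CQ\to\CB$. In particular $\CB'\to\CB$ is \'etale. By faithful flatness $U'\to U$ is \'etale, and by purity of the branch locus so is $S'\to S$. The composite $\CQ\to\CB'\to U'$ is smooth and surjective. Its generic fiber is geometrically connected by the definition of $S'$.

Next we bound the degree of $S'$. Let $G$ be the monodromy group of $S'\to S$. It is a quotient of $\pi_1(D_0)$, because $\pi_1(D_0)\to\pi_1(S)$ is surjective. Since $F(D_0)=D_0$, there is a morphism $D_0\cap U\to\CB$ given by $s\mapsto(s,D_0)$. Along it, $\CB'$ pulls back to the restriction of $S'$. Also, $\CQ$ pulls back to a union of components of the cover obtained from $[n]:J_0\to J_0$ by base change along
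$$
D_0\lra J_0,\qquad s\longmapsto \textstyle\sum a_j[F^j(s)].
$$
The last map induces $P(F)$ on $H_1(D_0,\ZZ_\ell)=T_\ell J_0$. As $\CQ$ surjects onto $\CB'$, the homomorphism $\pi_1(D_0)\to G$ factors through $T_\ell J_0/\Ker\,P(F)$. So $G$ is an abelian $\ell$-group, and the homomorphism factors through $H_1(S,\ZZ_\ell)$ as well. Thus $G$ is a quotient of $A$, and $\deg(S'/S)=|G|$ divides $\mu$.

Finally, $\CD_\CQ\to\CQ$ has a section, so the tautological $n$-th root of $E$ is represented by a line bundle $\eta$ on $\CD_\CQ$. Then $\CO(E)\otimes\eta^{-n}$ is the pullback of a line bundle on $\CQ$. Let $\CP\to\CQ$ be the associated $\GG_m$-torsor. The class of $E$ is divisible by $n$ in $\Pic(\CD_\CP)$, so its push-forward to $\CP\times S$ vanishes in $\CH^2(\CP\times S)/n$. Under (\ref{dual}), this push-forward is the composite in the statement.
\end{proof}

\subsection{The fiberwise join}
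Let $U$ be a smooth connected surface, and let $e:\CP\to U$ be smooth and surjective with geometrically connected generic fiber. Then $W=\CP\times_U\CP$ is smooth and connected. With $p_1,p_2$ its two projections, let $\CJ$ be the motive given by the complex of presheaves with transfers
$$
\ZZ_{tr}(W)\xrightarrow{(p_1,-p_2)}\ZZ_{tr}(\CP)\oplus\ZZ_{tr}(\CP)
$$
in degrees $-1$ and $0$. It comes with a morphism $\epsilon=(e,e):\CJ\to M(U)$ and a distinguished triangle
\begin{equation}\label{tri}
M(\CP)\oplus M(\CP)\lra\CJ\stackrel{\partial}{\lra}M(W)[1].
\end{equation}
The next lemma is the analogue of the fact that the join of two connected spaces is $2$-connected.

\begin{lem}\label{join}
The map $\epsilon_*:H_2(\CJ,\ZZ_\ell)\to H_2(U,\ZZ_\ell)$ is an isomorphism.
\end{lem}
\begin{proof}
Let $r$ be the relative dimension of $e$. Put $K=Re_!\ZZ_\ell[2r]$, and let $I$ be the cone of the trace map $K\to\ZZ_\ell$. By proper base change, the stalk of $\HH^{-b}(I)$ at a geometric point is the reduced homology of the fiber of $e$ in degree $b-1$. All fibers are non-empty, so $\HH^{-b}(I)=0$ for $b\leq0$. The general fiber is connected, so $\HH^{-1}(I)$ is supported in dimension $\leq 1$. Hence $\HH^{-b}(I\otimes^L I)$ vanishes for $b\leq 1$, and it is supported in dimension $\leq 1$ for $b=2,3$.

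The homology of $U$, $\CP$ and $W$ is obtained by applying $R\Gamma_c(U,-)[4]$ to $\ZZ_\ell$, $K$ and $K\otimes^LK$ respectively, the last by the K\"unneth formula. The complex $I\otimes^LI$ is the total complex of
$$
K\otimes^LK\lra K\oplus K\lra\ZZ_\ell,
$$
whose maps are induced by $(p_1,-p_2)$ and $(e,e)$. So the $i$-th homology of the cone of $\epsilon$ is $H^{4-i}_c(U,I\otimes^LI)$. This group is computed by the terms $H^a_c(U,\HH^{-b}(I\otimes^L I))$ with $a-b=4-i$. A non-zero term has either $b\in\{2,3\}$ and $a\leq2$, or $b\geq4$ and $a\leq 4$. In both cases $i\geq4$. Thus the cone of $\epsilon$ has no homology in degrees $2$ and $3$.
\end{proof}

\subsection{Compactification}
\begin{lem}\label{extend}
There is a correspondence $\Pi\in\CH^2(S\times S)$ with the following properties.
\begin{itemize}
\item[(a)] It acts on $H_2(S,\QQ_\ell)$ as a non-zero multiple of the projector onto $T(S)$.
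\item[(b)] Let $Y$ be a smooth projective connected variety and $Y^\circ\subseteq Y$ the complement of a strict normal crossing divisor $\Delta$. For every $\theta^\circ:M(Y^\circ)[1]\to M(S)/n$, the morphism $\Pi\circ\theta^\circ$ extends to $M(Y)[1]$.
\end{itemize}
\end{lem}
\begin{proof}
The projector of $H^*(S,\QQ_\ell)$ onto $T(S)$ is induced by an algebraic correspondence with rational coefficients \cite{KMP}. Let $\Pi_0\in\CH^2(S\times S)$ represent a non-zero multiple of it. Put $\Pi=c\,\Pi_0^3$, where $c$ is the order of $\NS(S)_\tor$. Then (a) holds.

We claim that $\Pi$ acts as zero on $\Pic(Z\times S)$ for every smooth projective connected $Z$. Consider the exact sequence
$$
0\lra\Pic(Z)\lra\Pic(Z\times S)\lra\Pic_{S/k}(Z)\lra0.
$$
On the first term $\Pi_0$ acts through its action on $\CH^0(S)$, which is zero. On the last term it acts through an endomorphism of the reduced Picard scheme. This endomorphism is zero on the identity component, since $\Pi_0$ is zero on $H^1(S,\QQ_\ell)$. It also sends $\NS(S)$ into $\NS(S)_\tor$. So $c\,\Pi_0^2$ is zero on the last term, and the claim follows.

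By (\ref{dual}), $\theta^\circ$ is an element of $\CH^2(Y^\circ\times S,1;\ZZ/n)$. Bloch's localization sequence \cite{Bl2}
$$
\CH^2(Y\times S,1;\ZZ/n)\lra\CH^2(Y^\circ\times S,1;\ZZ/n)\lra\CH_{\dim Y}(\Delta\times S)/n
$$
is compatible with the action of correspondences on $S$. Its last term is a quotient of $\bigoplus_Z\Pic(Z\times S)$, where $Z$ runs over the components of $\Delta$. By the claim it is killed by $\Pi$, which gives (b).
\end{proof}

\begin{proof}[Proof of Proposition \ref{transfer}]
Put $u=\mu\,\Pi_*\pi_*$. It does not depend on $n$, and its image spans $T(S)$.

Given $n$, take $S'$, $U'$ and $e:\CP\to U'$ from Lemma \ref{roots}, and form $W$ and $\CJ$ as above. Since $S'-U'$ is finite, $H_2(U',\ZZ_\ell)=H_2(S',\ZZ_\ell)$. Since the degree of $S'\to S$ divides $\mu$, the class $\mu x$ is the push-forward of some $x'\in H_2(S',\ZZ_\ell)$.

By Lemma \ref{roots}, the composite
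$$
\CJ\stackrel{\epsilon}{\lra}M(U')\lra M(S)\stackrel{\pi}{\lra}M(S)/n
$$
vanishes on $M(\CP)\oplus M(\CP)$. By (\ref{tri}), it equals $\theta_W\circ\partial$ for some $\theta_W:M(W)[1]\to M(S)/n$. Lemma \ref{join} allows us to define
$$
\kappa=\partial_*\epsilon_*^{-1}:H_2(S',\ZZ_\ell)\lra H_1(W,\ZZ_\ell).
$$
By construction, $(\theta_W)_*\kappa(x')$ is the reduction of $\mu\,\pi_*(x)$ modulo $n$.

By Gabber's refinement of de Jong's theorem \cite[Exp. X, Thm. 2.1]{ILO}, there is a proper generically finite morphism $g:Y^\circ\to W$ of degree prime to $\ell$, where $Y^\circ$ is the complement of a strict normal crossing divisor in a smooth projective connected variety $Y$. Pullback on compactly supported cohomology gives $g^*:H_1(W,\ZZ_\ell)\to H_1(Y^\circ,\ZZ_\ell)$, with $g_*g^*=\deg g$. Let $w$ be the image of $(\deg g)^{-1}x'$ under
\begin{equation}\label{weight}
H_2(S',\ZZ_\ell)\stackrel{\kappa}{\lra}H_1(W,\ZZ_\ell)\stackrel{g^*}{\lra}H_1(Y^\circ,\ZZ_\ell)\lra H_1(Y,\ZZ_\ell).
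\end{equation}
The varieties and morphisms used to define (\ref{weight}) descend to some finite field $\FF_{q'}$, so (\ref{weight}) commutes with the corresponding Frobenius. The eigenvalues of this Frobenius have absolute value $q'$ on $H_2(S',\QQ_\ell)$ and $q'^{1/2}$ on $H_1(Y,\QQ_\ell)$. Hence (\ref{weight}) has finite image, and $w$ is torsion.

By Lemma \ref{extend}, $\Pi\circ\theta_W\circ M(g)[1]$ extends to a morphism $\theta:M(Y)[1]\to M(S)/n$. Then $\theta_*(w)=\Pi_*(\theta_W)_*\kappa(x')$, which is the reduction of $u(x)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}
It remains to prove (\ref{key}). For $j=1,2$, let $u_j$ be the endomorphism attached to $S_j$ by Proposition \ref{transfer}, and let $x_j\in H_2(S_j,\ZZ_\ell)$. Given $n$, choose $Y_j$, $w_j$ and $\theta_j$ as in that proposition. By Theorem \ref{cycle} below, there is a one-cycle on $Y_1\times Y_2$ whose class is $w_1\times w_2$ modulo $n$. We regard it as a morphism $\zeta:\ZZ(1)[2]\to M(Y_1\times Y_2)$. By (\ref{dual}), the composite
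$$
\ZZ(1)[4]\xrightarrow{\ \zeta[2]\ }M(Y_1)[1]\otimes M(Y_2)[1]\xrightarrow{\ \theta_1\otimes\theta_2\ }M(S_1\times S_2)/n
$$
is an element of $H^4_M(S_1\times S_2,\ZZ/n(3))$. Its \'etale class is, up to sign, the reduction of $u_1(x_1)\times u_2(x_2)$. This holds for every $n$, so by Proposition \ref{prelim} (b),
$$
u_1(x_1)\times u_2(x_2)\in\CG^4(S_1\times S_2).
$$
An exterior product in which one factor is a divisor class is supported on a divisor, so it lies in $\CG^4(S_1\times S_2)$ too. These two kinds of classes span $H^2(S_1,\QQ_\ell)\otimes H^2(S_2,\QQ_\ell)$. Now (\ref{key}) follows from Proposition \ref{prelim} (a). \qed

\section{Torsion one-cycles on products}
This section supplies the cycle used above. The statement would follow from Schoen's theorem \cite{Sch2} under the Tate conjecture for divisors on surfaces. The proof adapts his argument to a pencil of curves, where no conjecture is needed.

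\subsection{Approximation by endomorphisms of Jacobians}
Let $C$ be a smooth projective connected curve with Jacobian $J$. The Weil pairing identifies $\End(T_\ell J)$ with the K\"unneth component $H_1(C,\ZZ_\ell)^{\otimes2}$ of $H_2(C\times C,\ZZ_\ell)$. Under this identification, every endomorphism of $J$ is the class of a divisor on $C\times C$.

\begin{lem}\label{approx}
Let $Z$ be a smooth projective connected surface, and let $z_1,z_2\in H_1(Z,\ZZ_\ell)$ be torsion classes. For every $n$ there exist a smooth connected curve $C\subseteq Z$ with Jacobian $J$, lifts $v_1,v_2\in T_\ell J$ of $z_1,z_2$, and $\psi\in\End(J)$ such that
$$
\psi\equiv v_1\otimes v_2+v_2\otimes v_1 \pmod{n\,\End(T_\ell J)}.
$$
\end{lem}
\begin{proof}
Choose a Lefschetz pencil on $Z$ and a finite field over which it is defined. Let $B\subseteq\PP^1$ be the open set, over that finite field, parametrizing the smooth members. Let $\Lambda$ be the $\ell$-adic Tate module of the Jacobian of a geometric fiber. The map $\Lambda\to H_1(Z,\ZZ_\ell)$ is onto, and we choose lifts $v_1,v_2\in\Lambda$ of $z_1,z_2$.

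Let $V$ be the kernel of $\Lambda\otimes\QQ_\ell\to H_1(Z,\QQ_\ell)$. It is spanned by the vanishing cycles. On each smooth member it is the rational Tate module of an abelian subvariety of the Jacobian, namely the identity component of the reduced kernel of the map to the Albanese variety of $Z$. So the Weil pairing is non-degenerate on $V$, and the projector of $V\oplus V^\perp$ onto $V$ is a rational endomorphism of that Jacobian. We view $\End(V)$ inside $\End(\Lambda)\otimes\QQ_\ell$ by extending by zero on $V^\perp$.

Since $z_1$ and $z_2$ are torsion, $v_1$ and $v_2$ lie in $V$. Therefore
$$
\phi=v_1\otimes v_2+v_2\otimes v_1
$$
belongs to both $\End(\Lambda)$ and the Lie algebra $\mathfrak{sp}(V)$. If $V=0$ there is nothing to prove. Otherwise let $G\subseteq \mathrm{GSp}(V)$ be the image of the arithmetic fundamental group of $B$. By the theorem of Kazhdan--Margulis \cite[Thm. 5.10]{Del}, the geometric monodromy group is open in $\mathrm{Sp}(V)$. So $g_0=\exp(\ell^N\phi)$ lies in $G$ for large $N$. Write $g^\dagger$ for the adjoint of $g$ with respect to the Weil pairing. Then $g_0^\dagger=\exp(-\ell^N\phi)$. Fix $N$ so large that $g=g_0$ satisfies
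\begin{equation}\label{open}
\frac{g-g^\dagger}{2\ell^N}\in\phi+n\,\End(\Lambda).
\end{equation}
Condition (\ref{open}) is open on $G$. By the Chebotarev density theorem, it is satisfied by a Frobenius element $g$ attached to a closed point of $B$ and an \'etale path to a geometric point above it.

Let $C$ be the member of the pencil at that geometric point. The path identifies $\Lambda$ with $T_\ell J$, compatibly with the maps to $H_1(Z,\ZZ_\ell)$. The elements $g$ and $g^\dagger$ become the restrictions to $V$ of the Frobenius endomorphism of $J$ and of its Rosati conjugate. So the left side of (\ref{open}) lies in
$$
(\End(J)\otimes\QQ)\cap\End(T_\ell J)=\End(J)\otimes\ZZ_{(\ell)}.
$$
The equality holds because an endomorphism which kills $J[\ell]$ is divisible by $\ell$. Take for $\psi$ an element of $\End(J)$ congruent to it modulo $n$.
\end{proof}

\subsection{Products of torsion classes}
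\begin{thm}\label{cycle}
Let $Y_1$ and $Y_2$ be smooth projective connected varieties over $\overline{\FF}_p$, and let $w_j\in H_1(Y_j,\ZZ_\ell)$ be torsion classes. For every $n$, the image of $w_1\times w_2$ in $H_2(Y_1\times Y_2,\ZZ/n)$ is the class of a one-cycle.
\end{thm}
\begin{proof}
Let $Z\subseteq Y_1\times Y_2\times\PP^2$ be a smooth surface which is a complete intersection of very ample divisors. By the weak Lefschetz theorem,
$$
H_1(Z,\ZZ_\ell)=H_1(Y_1,\ZZ_\ell)\oplus H_1(Y_2,\ZZ_\ell).
$$
Apply Lemma \ref{approx} to $z_1=(w_1,0)$ and $z_2=(0,w_2)$. We get a curve $C$ with projections $f_j:C\to Y_j$, and a divisor on $C\times C$ whose class is $v_1\otimes v_2+v_2\otimes v_1$ modulo $n$. Here $f_{j*}v_j=w_j$ and $f_{1*}v_2=f_{2*}v_1=0$. So the push-forward of this divisor along $f_1\times f_2$ has class $w_1\times w_2$ modulo $n$.
\end{proof}

\section{Proof of Theorem \ref{thm2}}
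\subsection{Products of curves and surfaces}
\begin{lem}\label{prod}
Let $Y$ be a product of smooth projective connected curves and surfaces. Then $\CG^i(Y)=H^i(Y,\ZZ_\ell)$ for all $i\geq4$.
\end{lem}
\begin{proof}
By the K\"unneth formula and Proposition \ref{prelim} (a), it is enough to treat an exterior product $\xi=\xi_1\times\dots\times\xi_r$ of homogeneous classes on the factors. If some $\xi_j$ has degree greater than the dimension of its factor, it vanishes on an affine open subset of that factor, and $\xi\in\CG^i(Y)$. Otherwise every $\xi_j$ has degree at most $2$. Since the degrees add up to $i\geq4$, we can group the terms so that $\xi=\pm\,\alpha\cup\beta\cup\gamma$ with $\alpha,\beta\in H^2(Y,\ZZ_\ell)$. As $B^2(Y)$ holds, Theorem \ref{thm1} gives $\alpha\cup\beta\in\CG^4(Y)$. Hence $\xi\in\CG^i(Y)$, because $\CG^*(Y)$ is an ideal.
\end{proof}

\subsection{Dominant rational maps}
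\begin{lem}\label{dom}
Let $f:Y\dashrightarrow X$ be a dominant rational map of smooth projective connected varieties. If $\CG^i(Y)=H^i(Y,\ZZ_\ell)$, then $\CG^i(X)=H^i(X,\ZZ_\ell)$.
\end{lem}
\begin{proof}
Let $Y^\circ$ be the domain of definition of $f$, and let $K=k(X)$. The generic fiber $Y^\circ_K$ is a regular scheme. Fix a closed point $y$ on it, with residue field $K'$.

Let $\xi\in H^i(X,\ZZ_\ell)$. The closure of the graph of $f$ sends $\xi$ to a class on $Y$ which restricts to $f^*\xi$ on $Y^\circ$. So for every $n$, the image $\xi_n$ of $\xi$ in $H^i(K,\ZZ/n)$ dies in $H^i(k(Y),\ZZ/n)$. Specializing successively along a regular system of parameters at $y$, we see that $\xi_n$ dies in $H^i(K',\ZZ/n)$. Hence $\xi_n$ is killed by $[K':K]$, which does not depend on $n$. Thus $[K':K]\,\xi\in\CG^i(X)$, and Proposition \ref{prelim} (a) gives $\xi\in\CG^i(X)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}
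The first assertion follows from Lemma \ref{prod} and Lemma \ref{dom}. For the second, consider the exact sequence
$$
0\lra H^i(X,\ZZ_\ell)\otimes\QQ_\ell/\ZZ_\ell\lra H^i(X,\QQ_\ell/\ZZ_\ell)\lra H^{i+1}(X,\ZZ_\ell)_\tor\lra0.
$$
By the first assertion, the left term dies in $H^i(k(X),\QQ_\ell/\ZZ_\ell)$. By Proposition \ref{prelim} (c), the group $\CH^{i-1}(X,i-3)(\ell)$ is therefore a subgroup of the middle term which contains the left term. The left term is isomorphic to $(\QQ_\ell/\ZZ_\ell)^{b_i(X)}$, where $b_i(X)$ is independent of $\ell$ \cite{Del}. Being divisible, it is a direct summand, and a complement embeds in the finite group $H^{i+1}(X,\ZZ_\ell)_\tor$. This finite group is zero for all but finitely many $\ell$ by Gabber's theorem \cite{Gab1}. Summing over $\ell\neq p$ gives the result. \qed

\begin{rem}
The proof shows that for $X$ as in Theorem \ref{thm2} and $i\geq 4$, the map
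$$
\CH^{i-1}(X,i-3)(\ell)\lra H^i(X,\QQ_\ell/\ZZ_\ell)
$$
is an isomorphism whenever $H^{i+1}(X,\ZZ_\ell)$ is torsion free. For example, this holds for every $\ell\neq p$ if $X$ is a product of smooth surfaces in $\PP^3$.
\end{rem}

\end{document}
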